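\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\CI}{\mathbf{CI}_2^\infty}
\newcommand{\tail}{\overline{\Phi}}

\begin{document}
\title[Dimension free concentration and the Poincar\'e inequality]
{A short proof that dimension free concentration implies the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gozlan, Roberto and Samson that dimension free concentration for the $\ell_2$ metric implies the Poincar\'e inequality, on any Polish metric space and with their sharp constant. It rests on the Cauchy--Schwarz inequality, the law of large numbers and the Central Limit Theorem for i.i.d.\ variables.
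\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be a Borel probability measure on a Polish metric space $(\X,d)$. For $n\geq1$, the $\ell_2$ distance on $\X^n$ and the enlargements of a set $A\subset\X^n$ are given by
\[
d_2(x,y)=\Big[\sum_{i=1}^n d^2(x_i,y_i)\Big]^{1/2},
\qquad
A_r=\{x\in\X^n;\ d_2(x,A)\leq r\},\quad r\geq0.
\]
Given a non increasing function $\alpha:\R^+\to\R^+$, the \emph{dimension free concentration property} $\CI(\alpha)$ is the requirement that
\begin{equation}\label{eq:CI}
\mu^n(A_r)\geq1-\alpha(r),\qquad\forall r\geq0,
\end{equation}
for every $n\geq1$ and every Borel set $A\subset\X^n$ with $\mu^n(A)\geq1/2$.

The descending slope and the variance of a function $f:\X\to\R$ are
\[
|\nabla^-f|(x)=\limsup_{y\to x}\frac{[f(x)-f(y)]_+}{d(x,y)},
\qquad
\Var_\mu(f)=\frac12\iint(f(x)-f(y))^2\,\mu(dx)\mu(dy).
\]
Here $[u]_+=\max(u,0)$, the slope is $0$ at isolated points, and the variance may be infinite. The \emph{Poincar\'e inequality} with constant $\lambda\in[0,+\infty]$ reads
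\begin{equation}\label{eq:P}
\lambda\Var_\mu(f)\leq\int|\nabla^-f|^2\,d\mu,\qquad\text{for all Lipschitz } f:\X\to\R.
\end{equation}
We agree that $0\times\infty=0$ and that $\sup\emptyset=0$.

\subsection{Main results.}
Write $\tail(u)=(2\pi)^{-1/2}\int_u^{+\infty}e^{-v^2/2}\,dv$ for the Gaussian tail, with $\tail^{-1}(0)=+\infty$. The purpose of this note is to give a simpler proof of the main theorem of \cite{GRS15}.

\begin{thm}[Gozlan, Roberto and Samson]\label{thm:main}
The property $\CI(\alpha)$ implies the Poincar\'e inequality \eqref{eq:P} with
\begin{equation}\label{eq:lambda}
\sqrt\lambda=\sup\left\{\frac{\tail^{-1}(\alpha(r))}{r};\ r>0,\ \alpha(r)\leq1/2\right\}.
\end{equation}
When $\alpha$ is convex and decreasing with $\alpha(0)=1/2$, inequality \eqref{eq:P} holds in particular with the constant $2\pi\alpha'_+(0)^2$, the right derivative $\alpha'_+(0)$ being allowed to equal $-\infty$.
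\end{thm}

The opposite implication is classical and goes back to \cite{GM83}. It plays no role in the proof of Theorem \ref{thm:main}. We include it, in the following explicit form, so that both directions are proved here.

\begin{thm}[Gromov and Milman]\label{thm:GM}
The Poincar\'e inequality \eqref{eq:P} with a constant $\lambda\in(0,+\infty)$ implies $\CI(\alpha)$ with $\alpha(r)=2^{-r\sqrt{\lambda/2}}$.
\end{thm}

Hence $\mu$ has a positive Poincar\'e constant exactly when it satisfies $\CI(\alpha)$ for some profile $\alpha$ taking a value below $1/2$.

\begin{rem}
Two comments on \eqref{eq:lambda} are in order.
\begin{enumerate}
\item As noted in \cite{GRS15}, the constant is sharp. The standard Gaussian measure on $\R$ satisfies $\CI(\tail)$ by Gaussian isoperimetry (see \cite{Led01}), and \eqref{eq:lambda} returns its optimal constant $\lambda=1$.
\item In the arXiv version of \cite{GRS15}, the second assertion is written $\lambda=2\pi\alpha'_+(0)^2$. This must be read as giving an admissible constant in \eqref{eq:P}, as we have done, because \eqref{eq:lambda} can be larger. For instance, the Gaussian measure also admits the convex decreasing profile $\alpha(r)=\max(\tail(r),\frac12-\frac r4)$. For this profile \eqref{eq:lambda} gives $\lambda=1$, whereas $2\pi\alpha'_+(0)^2=\pi/8$.
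\end{enumerate}
\end{rem}

\subsection{Tools.}\label{sec:tools}
The proof of Theorem \ref{thm:main} uses three textbook facts (see \textit{e.g.}\ \cite[Chapter 2]{vdV98}). Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ real random variables.
\begin{itemize}
\item \emph{Law of large numbers.} If $\mathbb{E}|\xi_1|<\infty$, then $\frac1n\sum_{i=1}^n\xi_i\to\mathbb{E}\xi_1$ in probability.
\item \emph{Central Limit Theorem.} If $\mathbb{E}\xi_1=0$ and $\mathbb{E}\xi_1^2=1$, then $S_n=\frac1{\sqrt n}\sum_{i=1}^n\xi_i$ converges in law to a standard Gaussian variable.
\item \emph{Slutsky's lemma.} In the latter case, $\mathbb{P}(S_n>T_n)\to\tail(c)$ for any random variables $T_n$ tending in probability to a constant $c\in\R$. They need not be independent of $S_n$.
\end{itemize}

Section \ref{sec:comparison} relates the argument to earlier work. The whole proof of Theorem \ref{thm:main} is in Section \ref{sec:main}. The last two sections are complements: Section \ref{sec:GM} proves Theorem \ref{thm:GM}, and Section \ref{sec:convex} treats convex sets.

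\section{Comparison with other proofs}\label{sec:comparison}

The only earlier proof of Theorem \ref{thm:main} that we know of is the original one. We keep its guiding idea, which is to apply concentration and the Central Limit Theorem to the sums $h(x_1)+\cdots+h(x_n)$, as well as its truncation of unbounded functions.

In \cite{GRS15} this idea is carried out through the operators $Q_th(x)=\inf_y\{h(y)+d^2(x,y)/t\}$. Concentration is first rewritten as a deviation inequality for $Q_t$, following \cite{GRS11}, and a Hamilton--Jacobi estimate controls $(h-Q_th)/t$ as $t\to0$. The summands $Q_{1/\sqrt n}h(x_i)$ change with $n$, so one has to follow their means and variances and to invoke Lindeberg's theorem for triangular arrays. One also needs the convergence of medians, and the constant comes out of an optimization over the multiples of $h$. Inf-convolution and normal approximation are likewise combined in Shioya's recent lower bounds for observable diameters of products \cite{Shi26}.

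None of these steps is needed below. We enlarge a sublevel set of the sum directly, by means of the one-sided inequality \eqref{eq:taylor}. After summation, its linear term is governed by the law of large numbers. Its quadratic term adds up to a multiple of $d_2^2$, which is negligible against fluctuations of size $\sqrt n$, however large that multiple is. The limit theorems are then applied to two fixed functions.

The ingredients are familiar. Combining a one-sided gradient bound with the Cauchy--Schwarz inequality is the usual way to obtain deviation inequalities for convex functions \cite{Tal95,Led01}. Diagonal half-spaces were used as test sets for product measures by Bobkov and Houdr\'e \cite{BH96}. For smooth compactly supported functions on $\R^m$, inequality \eqref{eq:taylor} is Taylor's formula, and this case of the argument may well be folklore. The point is that \eqref{eq:taylor} holds for every bounded Lipschitz function on a metric space, with $g$ as close to the slope as we wish in $L^2(\mu)$. The local suprema \eqref{eq:g} that we use for $g$ also occur in \cite{GRS15}, inside the Hamilton--Jacobi estimate.

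\section{From concentration to the Poincar\'e inequality: proof of Theorem \ref{thm:main}}\label{sec:main}

We first bound the variance of functions satisfying a one-sided Taylor inequality.

\begin{prop}\label{prop:key}
Assume $\CI(\alpha)$ and let $\lambda$ be given by \eqref{eq:lambda}. Let $h:\X\to\R$ and $g:\X\to\R^+$ be Borel functions in $L^2(\mu)$ such that, for some constant $K\geq0$,
\begin{equation}\label{eq:taylor}
h(x)-h(y)\leq g(x)\,d(x,y)+K\,d^2(x,y),\qquad\forall x,y\in\X.
\end{equation}
Then $\lambda\Var_\mu(h)\leq\int g^2\,d\mu$.
\end{prop}

\begin{proof}
We may suppose that $\Var_\mu(h)>0$. After centering $h$ and dividing $h$, $g$ and $K$ by the standard deviation of $h$, we have $\int h\,d\mu=0$ and $\int h^2\,d\mu=1$. For $x\in\X^n$, set
\[
S_n(x)=\frac1{\sqrt n}\sum_{i=1}^nh(x_i),
\qquad
G_n(x)=\Big[\frac1n\sum_{i=1}^ng^2(x_i)\Big]^{1/2}.
\]
Summing \eqref{eq:taylor} over the coordinates and using the Cauchy--Schwarz inequality gives
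\[
S_n(x)\leq S_n(y)+G_n(x)\,d_2(x,y)+\frac K{\sqrt n}\,d_2^2(x,y),\qquad\forall x,y\in\X^n.
\]
Fix $r,t>0$ and let $A=\{S_n\leq t\}$. Taking the infimum over $y\in A$, we obtain
\[
A_r\subset\big\{S_n\leq t+rG_n+Kr^2/\sqrt n\big\}.
\]
By the Central Limit Theorem, $\mu^n(A)\to1-\tail(t)>1/2$. So \eqref{eq:CI} applies for large $n$, and
\[
\mu^n\big(S_n>t+rG_n+Kr^2/\sqrt n\big)\leq\alpha(r).
\]
By the law of large numbers, $G_n\to\|g\|_{L^2(\mu)}$ in probability. Letting $n\to\infty$ with Slutsky's lemma, and then $t\to0$, we get
\[
\tail\big(r\|g\|_{L^2(\mu)}\big)\leq\alpha(r).
\]
Thus $\tail^{-1}(\alpha(r))/r\leq\|g\|_{L^2(\mu)}$ whenever $\alpha(r)\leq1/2$, that is, $\sqrt\lambda\leq\|g\|_{L^2(\mu)}$.
\end{proof}

Since $K$ does not appear in the conclusion, a crude choice of it suffices.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f:\X\to\R$ be Lipschitz. For $\delta>0$, put
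\begin{equation}\label{eq:g}
g_\delta(x)=\sup_{y;\ 0<d(x,y)<\delta}\frac{[f(x)-f(y)]_+}{d(x,y)}.
\end{equation}
This function is Borel, because the sets $\{g_\delta>c\}$ are open, and it is bounded by the Lipschitz constant of $f$. By the definition of the slope, $g_\delta\to|\nabla^-f|$ pointwise as $\delta\to0$.

For $M>0$, the truncation $f_M=\max(-M,\min(f,M))$ satisfies
\[
f_M(x)-f_M(y)\leq\min\big([f(x)-f(y)]_+,\,2M\big)\leq g_\delta(x)\,d(x,y)+\frac{2M}{\delta^2}\,d^2(x,y).
\]
Indeed, the first term on the right is enough if $d(x,y)<\delta$, and the second is enough otherwise. Proposition \ref{prop:key} therefore yields
\[
\lambda\Var_\mu(f_M)\leq\int g_\delta^2\,d\mu.
\]
As $M\to\infty$, $|f_M(x)-f_M(y)|$ increases to $|f(x)-f(y)|$, so $\Var_\mu(f_M)$ increases to $\Var_\mu(f)$. As $\delta\to0$, the right hand side tends to $\int|\nabla^-f|^2\,d\mu$ by dominated convergence. This proves \eqref{eq:P}.

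For the second assertion, note that $\tail(u)\geq\frac12-u/\sqrt{2\pi}$ for $u\geq0$. Hence $\tail^{-1}(a)\geq\sqrt{2\pi}\,(\frac12-a)$ for $a\in[0,\frac12]$, and so $\sqrt\lambda\geq\sqrt{2\pi}\,(\alpha(0)-\alpha(r))/r$ for all $r>0$. Letting $r\to0$ gives $\lambda\geq2\pi\alpha'_+(0)^2$.
\end{proof}

\section{From the Poincar\'e inequality back to concentration: proof of Theorem \ref{thm:GM}}\label{sec:GM}

We follow the iteration of Gromov and Milman \cite{GM83}. In a general metric space one must also control the partial slopes of a distance function. This is done in \cite{GRS15} by a regularization, which we replace by the extraction of a subsequence in $\R^n$.

\begin{proof}[Proof of Theorem \ref{thm:GM}]
For $F:\X^n\to\R$, let $|\nabla_i^+F|$ be the descending slope of $-F$ in the $i$-th variable. If $F$ is Lipschitz this is a Borel function on $\X^n$, as one sees from the analogue of \eqref{eq:g}. The variance under $\mu^n$ is at most the sum over $i$ of the expected variances in the $i$-th variable (see \textit{e.g.}\ \cite[Proposition 5.6]{Led01}). Applying \eqref{eq:P} to $-F$ in each variable, we get, for $F$ bounded and Lipschitz,
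\begin{equation}\label{eq:tensor}
\lambda\Var_{\mu^n}(F)\leq\int\sum_{i=1}^n|\nabla_i^+F|^2\,d\mu^n.
\end{equation}

Let $\mu^n(A)\geq1/2$ and $\rho=d_2(\,\cdot\,,A)$. We claim that $\sum_i|\nabla_i^+\rho|^2(x)\leq1$ whenever $\rho(x)>0$. Choose $y^k\in A$ with $d_2(x,y^k)\to\rho(x)$. Along a subsequence, each $d(x_i,y_i^k)$ has a limit $a_i$, and $\sum_ia_i^2=\rho^2(x)$. If $z$ is obtained from $x$ by moving the $i$-th coordinate a distance $\varepsilon$, the triangle inequality gives $\rho^2(z)\leq\rho^2(x)+2a_i\varepsilon+\varepsilon^2$. Hence $|\nabla_i^+\rho|(x)\leq a_i/\rho(x)$, and the claim follows.

Now put $\ell=\sqrt{2/\lambda}$ and, for $s>0$,
\[
p(s)=\mu^n(\rho\geq s)\leq1/2,\qquad F=\min([\rho-s]_+,\ell).
\]
The slopes $|\nabla_i^+F|$ vanish on the open set $\{\rho<s\}$, and also on $\{\rho\geq s+\ell\}$, where $F$ takes its maximal value $\ell$. Elsewhere they are at most $|\nabla_i^+\rho|$. Since $F=0$ on $A$, \eqref{eq:tensor} and the claim give
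\[
p(s+\ell)\leq\lambda\ell^2\mu^n(A)\,p(s+\ell)\leq\lambda\Var_{\mu^n}(F)\leq p(s)-p(s+\ell).
\]
So $p(s+\ell)\leq p(s)/2$. Writing any $r>0$ as $s+j\ell$, with $s\in(0,\ell]$ and $j\geq0$ an integer, we conclude that $1-\mu^n(A_r)\leq p(r)\leq2^{-j-1}\leq2^{-r/\ell}$. The case $r=0$ is trivial.
\end{proof}

\section{Convex concentration and the Poincar\'e inequality for convex functions}\label{sec:convex}

Suppose now that any two points of $\X$ are joined by a constant speed geodesic. A set is called convex if it contains all geodesics between its points, and a function is called convex if it is convex along every geodesic. The following result of \cite[Section 6]{GRS15}, which was preceded on the real line by work of Bobkov and G\"otze \cite{BG99}, corresponds to $K=0$ in \eqref{eq:taylor}.

\begin{thm}[Gozlan, Roberto and Samson]
Assume that \eqref{eq:CI} holds for all $n\geq1$ and all convex Borel sets $A\subset\X^n$ with $\mu^n(A)\geq1/2$, and let $\lambda$ be given by \eqref{eq:lambda}. Then $\lambda\Var_\mu(f)\leq\int|\nabla^-f|^2\,d\mu$ for every convex, locally Lipschitz $f\in L^2(\mu)$.
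\end{thm}

\begin{proof}
We may assume that $|\nabla^-f|\in L^2(\mu)$. If $(x_s)_{s\in[0,1]}$ is a geodesic from $x$ to $y$, convexity gives $f(x)-f(y)\leq(f(x)-f(x_s))/s$ for $s\in(0,1]$. Since $d(x,x_s)=s\,d(x,y)$, letting $s\to0$ shows that \eqref{eq:taylor} holds with $h=f$, $g=|\nabla^-f|$ and $K=0$. The proof of Proposition \ref{prop:key} applies \eqref{eq:CI} only to the sets $\{S_n\leq t\}$. These are now convex, because the coordinates of a geodesic of $(\X^n,d_2)$ are geodesics of $\X$ \cite[Proposition I.5.3]{BH99}. That proof therefore applies unchanged.
\end{proof}

\end{document}
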